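\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\hn}{\hat\nabla}
\newcommand{\bx}{\mathbin{\square}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{Trace}
\DeclareMathOperator{\vspan}{Span}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\title{Mixed foliate and Hopf CR-submanifolds in complex Grassmannians of rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lee and Loo proved that complex Grassmannians of rank two and complex dimension $2m\geq6$ contain no mixed foliate real hypersurface, and deduced that the Reeb curvature of a Hopf hypersurface is constant along the Reeb flow. We extend both results to arbitrary codimension. The proper mixed foliate CR-submanifolds are classified for every $m\geq2$. They form four explicit families, and their least codimension is $2m+1$ in the compact case and $m-1$ in the noncompact case. For Hopf CR-submanifolds of dimension at least nine, members of these families are locally the only exceptions to the constancy of the Reeb curvature along the flow. We also obtain codimension bounds for both problems in all irreducible Hermitian symmetric spaces. These are sharp for the noncompact spaces of rank at least two.
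\end{abstract}

\section{Introduction}

Let $\hat M^m(c)$, $m\geq2$, denote the Grassmannian $SU_{m+2}/S(U_2U_m)$ if $c>0$ and its dual $SU_{2,m}/S(U_2U_m)$ if $c<0$. These are Hermitian symmetric spaces of rank two and complex dimension $2m$. The K\"ahler structure $J$ determines on a submanifold $M$ the subspaces $\cC=TM\cap JTM$, and the ambient curvature limits the ways in which the second fundamental form $h$ can be adapted to them.

Suppose that $\cC$ has constant rank and that $J$ maps $\cC^\perp=TM\ominus\cC$ into the normal bundle. Then $M$ is a \emph{CR-submanifold}, called \emph{proper} when $\cC$ and $\cC^\perp$ are both nonzero. It is \emph{mixed totally geodesic} if $h(\cC,\cC^\perp)=0$, and \emph{mixed foliate} if, in addition, $\cC$ is integrable \cite{chen}. By a \emph{Hopf CR-submanifold} we mean a proper mixed totally geodesic CR-submanifold for which $\cC^\perp$ is spanned by a unit vector field $\xi$. Its \emph{Reeb curvature} is
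\[
\alpha=g(h(\xi,\xi),J\xi).
\]
In codimension one these are the Hopf hypersurfaces and their Reeb principal curvatures.

Non-flat complex space forms contain no proper mixed foliate CR-submanifold. This is due to Bejancu, Kon and Yano \cite{bky} for $\C P^n$ and to Chen and Wu \cite{chen-wu} for $\C H^n$; see also \cite{ki-suh} for hypersurfaces. De and Loo \cite{de-loo} deduced that $\alpha$ is constant on their Hopf CR-submanifolds. For $\hat M^m(c)$ with $m\geq3$, Lee and Loo \cite[Theorems 5.1, 5.2]{lee-loo} treated codimension one: no real hypersurface is mixed foliate, and every Hopf hypersurface satisfies $\xi\alpha=0$. Berndt \cite{berndt} later found mixed foliate hypersurfaces in the complex hyperbolic quadrics, one of which is $SU_{2,2}/S(U_2U_2)$.

We remove the restriction on the codimension. Our main result, Theorem~\ref{thm:main}, is the local classification of all proper mixed foliate CR-submanifolds in $\hat M^m(c)$, $m\geq2$. It shows that their least codimension is $2m+1$ for $c>0$ and $m-1$ for $c<0$, which accounts for the hypothesis $m\geq3$ in \cite{lee-loo}. We then prove that a Hopf CR-submanifold of dimension at least nine is mixed foliate, and therefore explicitly known, wherever $\xi\alpha\neq0$ (Theorem~\ref{thm:hopf}).

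The sections are arranged as follows. Sect.~2 describes the ambient spaces by means of their triple product. Sect.~3 concerns complex submanifolds with a parallel normal vector field, and contains the two estimates on which the paper rests. The model spaces are constructed in Sect.~4 and the classification is proved in Sect.~5. Hopf CR-submanifolds are treated in Sect.~6. In the last section we prove codimension bounds in all irreducible Hermitian symmetric spaces (Theorem~\ref{thm:general}).

\section{The complex Grassmannians of rank two}

We begin with standard facts that hold in any irreducible Hermitian symmetric space $\hat M=G/K$ (see \cite{loos}). Put $\epsilon=1$ for the noncompact type and $\epsilon=-1$ for the compact type. We scale the metric so that the nonzero extreme value of the sectional curvature is $-4\epsilon$. For $\hat M^m(c)$ this means $c=-\epsilon/2$ in the notation of \cite{lee-loo}.

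Regard $V=T_x\hat M$ as a complex vector space with $i=J$. Let $\la\,,\ra$ be the Hermitian product, linear in the first variable, with real part $g$. The curvature tensor is
\begin{equation}\label{eqn:R}
\hat R(X,Y)W=\epsilon\big(\{Y,X,W\}-\{X,Y,W\}\big),
\end{equation}
where the Jordan triple product $\{X,Y,W\}$ is parallel, symmetric and complex bilinear in $X,W$, and antilinear in $Y$. Write $X\bx Y=\{X,Y,\cdot\}$ and $D_Z=Z\bx Z$. Then $(X\bx Y)^*=Y\bx X$ and $D_Z\geq0$. The conditions $D_ZX=0$, $X\bx Z=0$ and $Z\bx X=0$ are equivalent.

Let $r$ be the rank of $\hat M$. Every $Z\in V$ has the form $\sum_{i=1}^r\lambda_ie_i$, where $\lambda_i\geq0$ and $e_1,\dots,e_r$ are orthogonal minimal tripotents. In particular $|e_i|=1$, $\{e_i,e_i,e_i\}=2e_i$ and $e_i\bx e_j=0$ for $i\neq j$. The \emph{rank} of $Z$ is the number of nonzero $\lambda_i$. In the Peirce decomposition $V=\bigoplus_{0\leq i\leq j\leq r}V_{ij}$, the operator $D_Z$ acts on $V_{ij}$ as $\lambda_i^2+\lambda_j^2$, where $\lambda_0=0$. The number
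\[
b=\dim_\C V_{0j},\qquad 1\leq j\leq r,
\]
depends only on $\hat M$. For $Z\neq0$ let $\lambda$ be the least nonzero $\lambda_i$, and put
\[
V_0(Z)=\ker D_Z,\qquad V'(Z)=\ker(D_Z-\lambda^2\mathbb I).
\]
All other eigenvalues of $D_Z$ exceed $\lambda^2$, and $V'(Z)\perp Z$. We use the following consequences of the Peirce calculus.
\begin{enumerate}
\item[(P1)] The vectors having the rank of $Z$ form a $K^\C$-orbit, whose tangent space at $Z$ is $V_0(Z)^\perp$.
\item[(P2)] If $Y\in V'(Z)$, then $\{Z,Y,Z\}=0$ and $\{Y,Z,Y\}\in V_0(Z)$.
\item[(P3)] Each vector in $V_0(Z)$ is a positive combination of orthogonal minimal tripotents $f_j\in V_0(Z)$. The $D_{f_j}$ restrict to mutually orthogonal projections $q_j$ of $V'(Z)$, whose common kernel has dimension at least $b$. For $Y\in V'(Z)$, the vector $\{Z,Y,f_j\}$ lies in $\im q_j$ and has length $\lambda|q_jY|$.
\end{enumerate}

Suppose $\epsilon=1$. Each point determines a decomposition $\mathfrak g^\C=\mathfrak p^+\oplus\mathfrak k^\C\oplus\mathfrak p^-$. The infinitesimal transvection along $X\in V$ is $X^++X^-$, where $X^+\in\mathfrak p^+$ is linear and $X^-\in\mathfrak p^-$ is antilinear in $X$. We identify $\mathfrak k^\C$ with the span of the operators $X\bx Y$, which contains $\mathbb I$. Then
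\[
[X^+,Y^-]=X\bx Y,\qquad [k,W^+]=(kW)^+,\qquad [X\bx Y,W^-]=-\{Y,X,W\}^-.
\]
The element $X^++k+Y^-$ is a holomorphic vector field on $\hat M$ whose value at the given point is $X$. The Killing form and the real form $\mathfrak g$ give, after scaling, a Hermitian form $H$ on $\mathfrak g^\C$. It does not depend on the point, and
\begin{equation}\label{eqn:H}
H(\psi,\psi)=|X|^2-|k|^2+|Y|^2\qquad\text{for }\psi=X^++k+Y^-.
\end{equation}
Here the positive definite product on $\mathfrak k^\C$ is given by $\la k,X\bx Y\ra=\la kY,X\ra$. A $\mathfrak g^\C$-valued function is differentiated by the rule
\begin{equation}\label{eqn:d}
d\psi(X)=\hn_X\psi+[X^++X^-,\psi],
\end{equation}
where the Levi-Civita connection $\hn$ acts on each of the three components.

We now turn to $\hat M^m(c)$, for which $r=2$ and $b=m-2$. Equip $\C^{m+2}$ with a Hermitian form $(\cdot|\cdot)$, positive definite if $c>0$ and of index two if $c<0$. The points of $\hat M^m(c)$ are the $2$-planes $\Pi$, required to be negative definite if $c<0$. The tangent space at $\Pi$ is $\mathrm{Hom}(\Pi,\Pi^\perp)$. With adjoints taken for the positive definite products on $\Pi$ and $\Pi^\perp$,
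\[
\la X,Y\ra=\tr(Y^*X),\qquad \{X,Y,W\}=XY^*W+WY^*X,
\]
and the rank of a tangent vector is its rank as a linear map. Sections $v$ of $\Pi$ and $u$ of $\Pi^\perp$ satisfy
\begin{equation}\label{eqn:taut}
dv(X)=\hn_Xv+Xv,\qquad du(X)=\hn_Xu+\epsilon X^*u.
\end{equation}
For $c<0$, the operator $X\bx Y$ corresponds to the matrix $\diag(-Y^*X,XY^*)$ on $\Pi\oplus\Pi^\perp$, and $|k|$ is the Hilbert--Schmidt norm of the matrix of $k$.

We also need the complex hyperbolic quadrics. On $\C^{l+2}$ consider the bilinear form $z\cdot z=-z_1^2-z_2^2+z_3^2+\dots+z_{l+2}^2$, and let $Q^l$ be a component of $\{[z]:z\cdot z=0,\ z\cdot\bar z<0\}$. When $z\cdot\bar z=-1$, the tangent space is $\{z,\bar z\}^\perp$ with $\la X,Y\ra=X\cdot\bar Y$. The Pl\"ucker map identifies $\hat M^2(c)$, $c<0$, with $Q^4$. Thus there are totally geodesic complex submanifolds
\[
Q^2\subset Q^3\subset Q^4=\hat M^2(c)\subset\hat M^m(c).
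\]
For a suitable phase of $z$, the $2\times2$ matrices tangent to $\hat M^2(c)$ satisfy $X\cdot X=2\det X$ and $\bar X=(\operatorname{adj}X)^*$, where $\operatorname{adj}$ is the adjugate. A bar over a $2\times2$ matrix always has this meaning.

\section{Complex submanifolds with a parallel normal vector field}

If $\cC$ is integrable, we call a section $Z$ of $\cC^\perp$ \emph{basic} when $[X,Z]\in\cC$ for all sections $X$ of $\cC$. Every vector in $\cC^\perp$ extends locally to a basic field.

\begin{lemma}\label{lem:basic}
On a mixed totally geodesic CR-submanifold, $\cC$ is $\hn$-parallel in the directions of $\cC^\perp$. On a mixed foliate one, each basic field is a parallel normal field along each leaf of $\cC$.
\end{lemma}
\begin{proof}
For sections $X$ of $\cC$ and $Z$ of $\cC^\perp$, both $\hn_ZX$ and $J\hn_ZX=\hn_ZJX$ are tangent to $M$. Hence $\hn_ZX\in\cC$. If $Z$ is basic, then also $\hn_XZ=\hn_ZX+[X,Z]\in\cC$.
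\end{proof}

For the rest of this section, $L\subset\hat M$ is a small connected complex submanifold of positive dimension, with tangent spaces $T$ and second fundamental form $h_L$. We assume that $L$ has a parallel unit normal field $Z$. Then
\[
\hn_XZ=-\sigma X,\qquad \la h_L(X,Y),Z\ra=\la Y,\sigma X\ra,
\]
where the shape operator $\sigma=\sigma_Z$ is symmetric and antilinear. In particular, $T$ has a unitary basis of vectors $Y$ with $\sigma Y=sY$, $s\geq0$.

The normal part of $\hat R(X,Y)Z$ is $h_L(Y,\sigma X)-h_L(X,\sigma Y)$. Compare the terms linear in $X$ with (\ref{eqn:R}), and then take the product with $Z$. This gives
\begin{equation}\label{eqn:ricci}
h_L(X,\sigma Y)=\epsilon\{X,Y,Z\}^\perp,\qquad \sigma^2X=\epsilon(D_ZX)^\top.
\end{equation}
Therefore $\ker\sigma=T\cap V_0(Z)$. If $\epsilon=-1$, then $\sigma=0$ and $T\subset V_0(Z)$. We assume $\epsilon=1$ until the end of the section.

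By (\ref{eqn:d}), the map $Z^+:L\to\mathfrak g^\C$ has differential
\[
dZ^+(Y)=-\psi_Y,\qquad \psi_Y:=(\sigma Y)^++Z\bx Y.
\]
Let $U\subset\mathfrak g^\C$ be the span of all $\psi_Y$, taken over all points of $L$. The next lemma uses polarization in the manner of Calabi \cite{calabi}.

\begin{lemma}\label{lem:null}
\begin{enumerate}
\item[(a)] The vector fields in $U$ are tangent to $L$, and $H$ vanishes on $U$.
\item[(b)] If $\sigma$ is invertible at $x$, then $T$, $Z$ and $\sigma$ at $x$ determine $L$ near $x$.
\item[(c)] Let $Y\in T$ be a unit vector with $\sigma Y=sY$, $s>0$, extended so that $(\hn Y)^\top=0$ at the given point. Then $C'=\hn_Y(\sigma Y)-\{Z,Y,Y\}$ lies in $T$. If $C$ is its component in $\ker\sigma$, then
\begin{equation}\label{eqn:second}
C^+-k_Y+\{Y,Z,Y\}^-\in U,\qquad k_Y=2s\,Y\bx Y-Z\bx W,
\end{equation}
for some $W\in h_L(Y,Y)+T$. Moreover $\la W,Z\ra=s$.
\end{enumerate}
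\end{lemma}
\begin{proof}
(a) Let $\nu$ be a normal field for which $\la\cdot,\nu\ra$ is a holomorphic section of the conormal bundle. Equivalently, $\hn_X\nu$ is antilinear in $X$. Such fields span the normal bundle, and $Z$ is one of them. By (\ref{eqn:d}), $\nu^+$ is antiholomorphic. For a holomorphic tangent field $Y$, the function $H(\psi_Y(x),\nu^+(y))$ is therefore antiholomorphic in $x$ and holomorphic in $y$. On the diagonal it equals $\la\sigma Y,\nu\ra=0$, so it vanishes identically. This says that the elements of $U$ are tangent to $L$ at every $y$. Taking $\nu=Z$ and differentiating in $y$ gives $H(U,U)=0$.

(b) The data at $x$ determine the fields $\psi_Y$, $Y\in T_xL$. Their values at $x$ fill $T_xL$. By (a), the map $Y\mapsto\exp(\psi_Y)x$ parametrizes $L$ near $x$.

(c) The derivative of the $U$-valued function $\psi_Y$ lies in $U$. By (\ref{eqn:d}),
\[
d\psi_Y(Y)=(C')^+-2s\,Y\bx Y+Z\bx h_L(Y,Y)+\{Y,Z,Y\}^-.
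\]
Thus $C'\in T$ by (a). Write $C'=C+\sigma X$ and subtract $\psi_X$. This gives (\ref{eqn:second}) with $W=h_L(Y,Y)-X$, and $\la W,Z\ra=\la Y,\sigma Y\ra=s$.
\end{proof}

Each of the next two lemmas shows that the vanishing of $H$ on (\ref{eqn:second}) is the equality case of an algebraic inequality.

\begin{lemma}\label{lem:least}
Suppose $Z$ has constant rank. Then $E=T\cap V'(Z)$ is the $\lambda^2$-eigenspace of $\sigma^2$, and its complex codimension in $V'(Z)$ is at least $b$. If $E\neq0$, there are orthogonal minimal tripotents $f_j\in V_0(Z)$ and numbers $\gamma_j>0$ such that $\sum\gamma_jf_j\in T$ and
\[
\sigma Y=\{Z,Y,f\}\quad\text{for }Y\in E,\qquad\text{where }f=\textstyle\sum f_j.
\]
\end{lemma}
\begin{proof}
By (P1) we have $\sigma T\perp V_0(Z)$. If $\sigma^2Y=\lambda^2Y$, then $Y\perp V_0(Z)$ and $\la D_ZY,Y\ra=\lambda^2|Y|^2$, so $Y\in V'(Z)$. The converse follows from (\ref{eqn:ricci}). Since $\dim V'(Z)\geq b$, we may assume $E\neq0$.

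Apply Lemma~\ref{lem:null}(c) to a unit vector $Y\in E$ with $\sigma Y=\lambda Y$. As $\sigma T\perp V_0(Z)$, the vector $C$ is the component of $C'$ in $V_0(Z)$. Let $\nu$ be a section of $V_0(Z)$. Differentiating $\{Z,Z,\nu\}=0$ gives $D_Z\hn_Y\nu=\lambda\{Z,Y,\nu\}$. Since $\{Z,Y,Y\}\perp\nu$, we get
\[
\la C',\nu\ra=-\lambda\la Y,\hn_Y\nu\ra=-\la Y,\{Z,Y,\nu\}\ra=-\la\{Y,Z,Y\},\nu\ra.
\]
Hence $C=-\{Y,Z,Y\}$ by (P2).

Now sum (\ref{eqn:second}) over a unitary basis $Y_1,\dots,Y_l$ of $E$ consisting of such vectors. Put
\[
k=\sum_ik_{Y_i},\qquad \Gamma=\sum_i\{Y_i,Z,Y_i\}\in T\cap V_0(Z).
\]
Then $-\Gamma^+-k+\Gamma^-\in U$, so $|k|^2=2|\Gamma|^2$ by (\ref{eqn:H}). Write $\Gamma=\sum\gamma_jf_j$ as in (P3), and set $c_j=\lambda\sum_i|q_jY_i|^2$. Then
\[
\gamma_j=\sum_i\la Y_i,\{Z,Y_i,f_j\}\ra\leq c_j,\qquad \la k,D_{f_j}\ra=2c_j.
\]
The $D_{f_j}$ are mutually orthogonal, with $|D_{f_j}|^2=2$. Bessel's inequality gives
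\[
|k|^2\geq2\sum c_j^2\geq2\sum\gamma_j^2=|k|^2.
\]
Consequently $k=\sum c_jD_{f_j}$ and $\{Z,Y_i,f_j\}=\lambda q_jY_i$. Computing $\la\mathbb I,k\ra$ from both expressions for $k$ yields $l\lambda=\sum c_j$, that is, $\sum_jq_jY_i=Y_i$ for every $i$. Thus $\{Z,Y_i,f\}=\sigma Y_i$, and $E$ is orthogonal to the common kernel of the $q_j$. The bound on the codimension follows from (P3).
\end{proof}

\begin{lemma}\label{lem:two}
Let $\hat M=\hat M^m(c)$, $c<0$, and suppose $Z$ has rank two at $x$. Then at $x$:
\begin{enumerate}
\item[(a)] $\im X\subset\im Z$ for all $X\in T$, and $T$ contains a vector of rank two;
\item[(b)] regarded as a space of $2\times2$ matrices, $T\oplus\C Z$ is invariant under $X\mapsto\bar X$;
\item[(c)] there is $\mu\in\C$ with $|\mu|=1$ such that $\la Y,\sigma X\ra=\mu\,X\cdot Y$ on $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Here $V_0(Z)=0$, so $\sigma$ is invertible. Let $Y$ be a unit vector with $\sigma Y=sY$, $s>0$. Lemma~\ref{lem:null} gives $|\{Y,Z,Y\}|=|k_Y|$. Choose unitary bases $v_1,v_2$ of $\Pi$ and $u_1,\dots,u_m$ of $\Pi^\perp$ such that
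\[
Yv_j=y_ju_j,\qquad Zv_j=z_{1j}u_1+z_{2j}u_2+z_j',\qquad y_1\geq y_2\geq0,
\]
with $z_j'\perp u_1,u_2$. Put $\gamma=y_1^2-y_2^2$, so that $2y_1^2=1+\gamma$ and $2y_2^2=1-\gamma$. We have $y_1z_{11}+y_2z_{22}=0$ because $Y\perp Z$, and $s^2=|Y^*Z|^2+|ZY^*|^2$ by (\ref{eqn:ricci}). Hence
\begin{align}
s^2&=4y_2^2|z_{22}|^2+|z_{12}|^2+|z_{21}|^2+y_1^2|z_1'|^2+y_2^2|z_2'|^2,\label{eqn:s}\\
\Delta&:=s^2-|\{Y,Z,Y\}|^2=\gamma^2(|z_{12}|^2+|z_{21}|^2)+y_1^2|z_1'|^2+y_2^2|z_2'|^2.\label{eqn:Delta}
\end{align}

Let $\Theta$ be the orthogonal projection of $\Pi^\perp$ with kernel $\im Z$. Put $B_j=y_j^2|\Theta u_j|^2$ and $B=B_1+B_2$. The two blocks of $k_Y$ are $k_1=W^*Z-2sY^*Y$ and $k_2=2sYY^*-ZW^*$. They satisfy
\[
\tr k_1=-s,\qquad \tr((\mathbb I-\Theta)k_2)=s(1-2B),\qquad \Theta k_2=2s\,\Theta YY^*.
\]
Both $\Pi$ and $\im Z$ have dimension two, so
\begin{equation}\label{eqn:k}
s^{-2}|k_Y|^2\geq\tfrac12+\tfrac12(1-2B)^2+4y_1^2B_1+4y_2^2B_2=1-\delta,
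\end{equation}
where $\delta=2\gamma(B_2-B_1)-2B^2$. Therefore $0\leq\Delta\leq\delta s^2$.

We claim that $\delta=0$. Suppose $\delta>0$. Then $\gamma>0$ and $t=B_1/B_2\in[0,1)$, and
\[
\delta\leq2B_2\big(\gamma(1-t)-B_2\big)\leq\tfrac12\gamma^2(1-t)^2.
\]
With $\vartheta=\gamma-B_2$, it follows that
\begin{equation}\label{eqn:aux}
0<\vartheta<1,\qquad \frac{\delta}{B_2}\leq2(1-t)\vartheta,\qquad 0<\frac\delta{\gamma^2-\delta}\leq1-t.
\end{equation}
By (\ref{eqn:s})--(\ref{eqn:Delta}), the inequality $\Delta\leq\delta s^2$ implies
\[
(\gamma^2-\delta)|z_{12}|^2+(1-\delta)y_2^2|z_2'|^2\leq2(1-\gamma)\delta|z_{22}|^2.
\]
Here $y_2>0$ and $Zv_2\neq0$, so $z_{22}\neq0$. From $\Theta Zv_2=0$ and $y_2\leq y_1$ we also have
\[
\sqrt{B_2}\,|z_{22}|\leq\sqrt{B_1}\,|z_{12}|+y_2|z_2'|.
\]
By the Cauchy--Schwarz inequality, the last two estimates give
\[
B_2\leq2(1-\gamma)\delta\Big(\frac{B_1}{\gamma^2-\delta}+\frac1{1-\delta}\Big).
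\]
Multiply by $(1-\delta)/B_2$, add $\delta$ to both sides and use (\ref{eqn:aux}). We obtain
\begin{align*}
1&\leq2(1-\gamma)t(1-t)+(2-2\gamma+B_2)\,\delta/B_2\\
&<(1-t)(2-2\vartheta)(t+2\vartheta)\leq1,
\end{align*}
where the last step holds because the three positive factors have sum $3$. This contradiction proves the claim.

Thus $\Delta=0$. Since $|\{Y,Z,Y\}|=s>0$ and $Y\perp Z$, the vector $Y$ has rank two. Now (\ref{eqn:Delta}) gives
\begin{equation}\label{eqn:equality}
z_1'=z_2'=0,\qquad \gamma z_{12}=\gamma z_{21}=0.
\end{equation}
The vectors $Y$ span $T$, so (a) follows. Equality also holds in (\ref{eqn:k}), with $B=0$, and hence
\begin{equation}\label{eqn:k0}
k_1=-\tfrac s2\mathbb I,\qquad k_2=\tfrac s2(\mathbb I-\Theta).
\end{equation}

(b) If $\gamma\neq0$, then $Z$ is diagonal by (\ref{eqn:equality}), and $|z_{11}|\neq|z_{22}|$. So $\vspan\{Y,Z\}=\vspan\{Z,\bar Z\}$ is the space of diagonal matrices. If $\gamma=0$, then $\bar Y\in\C Y$. In this case (\ref{eqn:ricci}) gives $sh_L(Y,Y)=Z$, so $W\in T\oplus\C Z$. Also (\ref{eqn:k0}) gives $W^*Z=\frac s2\mathbb I$, so $W$ is a nonzero multiple of $\bar Z$. In both cases $\bar Y,\bar Z\in T\oplus\C Z$.

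(c) By (\ref{eqn:k0}), $k_Y/s$ is the same for all the eigenvectors $Y$. Since $U\cap\mathfrak p^-=0$, it follows from (\ref{eqn:second}) that $\{Y,Z,Y\}/s$ is also the same for all of them. The Cayley--Hamilton theorem for the traceless matrix $Z^*Y$ gives $\{Y,Z,Y\}=-(Y\cdot Y)\bar Z$. Hence $\mu\,Y\cdot Y=s=\la Y,\sigma Y\ra$ for a fixed $\mu$, and $|\mu|=1$ because $\Delta=0$.

In a unitary basis of eigenvectors, at most one member has $\gamma\neq0$, since such a member spans the line $\vspan\{Z,\bar Z\}\cap Z^\perp$. The others satisfy $\bar Y\in\C Y$. So both bilinear forms in (c) are diagonal in this basis, and they agree.
\end{proof}

\section{Model spaces in $\hat M^m(c)$}

We construct four families of proper mixed foliate CR-submanifolds. A submanifold $S$ is called totally real if $JTS\perp TS$.

\medskip\noindent\textbf{Type $A$.}
Let $\C^{m+2}=F_1\oplus F_2$ be an orthogonal decomposition, where each summand has index one if $c<0$. The map $(\ell_1,\ell_2)\mapsto\ell_1\oplus\ell_2$ is a totally geodesic holomorphic embedding of $\C P^p\times\C P^{m-p}$ or $\C H^p\times\C H^{m-p}$. Take a totally real submanifold $S$ of the first factor and a complex submanifold $\Sigma$ of the second, both of positive dimension. The product $S\times\Sigma$ is clearly mixed foliate, and is said to be of type $A$.

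\medskip\noindent\textbf{Types $B$ and $C$.}
Let $c<0$. Fix a null vector $n\in\C^{m+2}$ and a vector $n'$ with $(n'|n)=1$. The space $F=n^\perp/\C n$ has index one, and its negative lines form $\C H^{m-1}$. At a point $\Pi$, write
\[
n=\tau(u_2-v_2),\qquad \tau>0,
\]
with unit vectors $v_2\in\Pi$ and $u_2\in\Pi^\perp$. Let $v_1$ be a unit vector in $\Pi\cap n^\perp$. Reading vectors of $n^\perp$ modulo $n$, we define
\[
\Psi=(\pi,w):\hat M^m(c)\to\C H^{m-1}\times F,\qquad \pi(\Pi)=[v_1],\quad w(\Pi)=\tau^{-1}v_2-n'.
\]
For a tangent vector $X$, write $Xv_j=x_ju_2+X_j$ with $X_j\perp u_2$. By (\ref{eqn:taut}), the equation $dn=0$ gives $\hn_X(\tau v_2)=\tau(\bar x_1v_1+\bar x_2v_2)$. It follows that
\begin{equation}\label{eqn:dPsi}
dv_1(X)\equiv X_1+x_1(u_2-v_2)\pmod{v_1},\qquad \tau\,dw(X)=X_2+\bar x_1v_1.
\end{equation}
Thus $\Psi$ is a submersion with $\ker d\Psi=\C u_2v_2^*$. The map $\pi$ is a holomorphic Riemannian submersion. Its vertical vectors are those with $X_1=0$, and its horizontal vectors are $Z=uv_1^*$ with $u\perp u_2$.

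For a horizontal lift $Z=uv_1^*$, we can take $u$ and $v_1$ constant modulo $n$ along a fibre. Then (\ref{eqn:taut}) gives, for vertical $X$, $\hn_Xv_1=-x_1v_2$ and $\hn_Xu=-\la u,X_2\ra u_2$. Hence
\begin{equation}\label{eqn:lift}
\hn_XZ=-\la u,X_2\ra u_2v_1^*-\bar x_1uv_2^*.
\end{equation}

Let $F=F_1\oplus F_2$ be an orthogonal decomposition, where $F_1$ has index one and dimension $p+1\geq2$. Let $S$ be a totally real submanifold of positive dimension in the corresponding $\C H^p$. Let $\Sigma$ be a complex submanifold of $F_2$, possibly a point. We put
\[
M=\Psi^{-1}\big(S\times(R+\Sigma)\big).
\]
For type $B$ we take $R=F_1$. For type $C$ we take $p=1$ and a real $2$-plane $R\subset F_1$ of null vectors with $iR\neq R$. In any unitary basis $v_1,u$ of $F_1$, such a plane is $\{yu+\theta\bar yv_1:y\in\C\}$ with $|\theta|=1$.

By (\ref{eqn:dPsi}), $TM$ is the orthogonal sum of the horizontal lift of $TS$ and
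\[
\cC=\{X:X_1=0,\ X_2+\bar x_1v_1\in R\oplus T\Sigma\}.
\]
In both cases $\cC$ is a complex subspace, and it contains (\ref{eqn:lift}) whenever it contains $X$ and $Z$ is tangent to $M$. It is integrable, being tangent to the fibres of $\pi|_M$. So $M$ is mixed foliate.

\medskip\noindent\textbf{Type $D$.}
Let $c<0$ and $l\in\{2,3,4\}$. For a nonzero $a\in\C^{l+2}$ with $a\cdot\bar a=0$, put
\[
L_a=\{[z]\in Q^l:a\cdot z=0\}.
\]
At a point of $L_a$, the vector $N=\bar a+(\bar a\cdot z)\bar z$ is tangent to $Q^l$ and satisfies $\la X,N\ra=X\cdot a$. We have $|N|=|a\cdot\bar z|$, and this is nonzero because $a\neq0$. So $L_a$ is a complex hypersurface of $Q^l$ with unit normal $Z_a=N/(a\cdot\bar z)$. Differentiating along a curve in $L_a$ with $z'=X$ gives
\begin{equation}\label{eqn:Za}
\hn_XZ_a=\frac{\bar a\cdot z}{a\cdot\bar z}\,\bar X-\frac{a\cdot\bar X}{(a\cdot\bar z)^2}\,N=\frac{\bar a\cdot z}{a\cdot\bar z}\,(\bar X)^\top.
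\end{equation}
Thus $Z_a$ is a parallel normal field. Since $N\cdot N=\bar a\cdot\bar a$, it has rank two when $a\cdot a\neq0$. The normal velocity of a family $L_{a(t)}$ is
\begin{equation}\label{eqn:velocity}
-\frac{\dot a\cdot z}{\bar a\cdot z}\,Z_a.
\end{equation}

The submanifold of type $D$ is
\[
M=\{[z]\in Q^l:|z_1|=|z_3|\}\subset\hat M^m(c).
\]
It contains the point $[1:i\sqrt2:i:0:\dots:0]$ or its conjugate. Let $n_\pm$ be the real null vectors with $n_\pm\cdot z=z_3\mp z_1$. These two functions have no zeros on $Q^l$, and $M$ is the set where their quotient is imaginary. So $M$ is a closed real hypersurface of $Q^l$, foliated by the $L_a$ with $a=e^tn_+\pm ie^{-t}n_-$. Here $\dot a=\bar a$ and $a\cdot a\neq0$. By (\ref{eqn:Za})--(\ref{eqn:velocity}), $M$ is mixed foliate and $\cC^\perp$ is spanned by the rank two field $Z_a$.

\begin{remark}\rm
For $p=m-1$, the spaces $\pi^{-1}(S)$ of type $B$ are canonical extensions in the sense of Berndt and Tamaru \cite{berndt-tamaru}. Berndt's hypersurfaces \cite{berndt} in $Q^4$ and $Q^3$ arise by this method, and belong to types $B$ and $C$ with $m=2$. The complex hypersurfaces $L_a$ are known as images of holomorphic isometries of the unit ball \cite{uwz,xiao-yuan}.
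\end{remark}

\section{Mixed foliate CR-submanifolds in $\hat M^m(c)$}

\begin{theorem}\label{thm:main}
Let $M$ be a connected proper CR-submanifold in $\hat M^m(c)$, $m\geq2$. Then $M$ is mixed foliate if and only if each point has a neighborhood congruent to an open part of
\begin{enumerate}
\item[(i)] for $c>0$: a submanifold of type $A$;
\item[(ii)] for $c<0$: a submanifold of type $A$, $B$, $C$ or $D$.
\end{enumerate}
\end{theorem}

The converse direction was established in Sect.~4. In the next three lemmas $M$ is connected, proper and mixed foliate. By Lemma~\ref{lem:basic}, Sect.~3 applies to its leaves, with $T=\cC$ and $Z$ any basic unit field. We often use the following consequence of that lemma: a subspace of $\Pi$, $\Pi^\perp$ or $V$ that is canonically determined by $T$ is parallel in the directions of $\cC^\perp$.

\begin{lemma}\label{lem:A}
If $\sigma_Z=0$ for all $Z\in\cC^\perp$, then $M$ is locally of type $A$.
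\end{lemma}
\begin{proof}
By (\ref{eqn:ricci}), $XZ^*=0$ for all $X\in\cC$ and $Z\in\cC^\perp$. Hence $\Pi=\ell_1\oplus\ell_2$, where $\ell_1=\im Z^*=\ker X$ and $\ell_2=\im X^*=\ker Z$ for all nonzero $X$ and $Z$. Since $\hn_XZ=0$ for basic $Z$, the line $\ell_1$ is parallel along $\cC$. By (\ref{eqn:taut}), it is then a constant line of $\C^{m+2}$ along $\cC$. In the same way $\ell_2$ is constant along $\cC^\perp$.

The distribution $\cC^\perp$ is integrable by Lemma~\ref{lem:basic}. So $M$ is locally a product, with $\ell_1$ depending only on one factor and $\ell_2$ only on the other. The span $F_1$ of the lines $\ell_1$ is therefore orthogonal to all the lines $\ell_2$. If $c<0$, then $F_1$ contains a negative vector and lies in the space $\ell_2^\perp$ of index one, so it is nondegenerate of index one. Taking $F_2=F_1^\perp$ exhibits $M$ as a product of type $A$.
\end{proof}

\begin{lemma}\label{lem:D}
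If some vector in $\cC^\perp$ has rank two, then $c<0$ and $M$ is congruent to an open part of a submanifold of type $D$.
\end{lemma}
\begin{proof}
We have $c<0$ by (\ref{eqn:ricci}). We first work near the given point, with a basic unit field $Z$ of rank two. By Lemma~\ref{lem:two}, at each point $[z]$ the space $\mathcal V=T\oplus\C Z$ is tangent to a totally geodesic $Q^l$, $l\in\{2,3,4\}$. Put $a=\bar Z+\mu z$. Then
\[
a\cdot\bar a=a\cdot z=0,\qquad a\cdot a\neq0,\qquad \bar a\cdot z=-\bar\mu.
\]
By (\ref{eqn:Za}), the hypersurface $L_a$ has the same data $T,Z,\sigma$ at $[z]$ as the leaf. By Lemma~\ref{lem:null}(b), the leaf is locally $L_a$. In particular $h_L$ takes values in $\C Z$. If $Z'\in\cC^\perp$ is orthogonal to $Z$, then $\sigma_{Z'}=0$, so $Z'X^*=0$ for all $X\in T$. Lemma~\ref{lem:two}(a) gives $Z'=0$. Thus $\cC^\perp=\mathbb RZ$.

The equality $T=\bar T$ cannot hold on an open set. It would give $\bar Z\in\C Z$, and so $Z^*Z=\frac12\mathbb I$. Differentiating along $X$ and $iX$ would then give $Z^*\sigma X=0$, contrary to Lemma~\ref{lem:two}(a) and the invertibility of $\sigma$. Hence $\mathcal V=T+\bar T$ on a dense open set, and $\mathcal V$ is parallel along $\cC^\perp$. It is also parallel along the leaves, each of which lies in a $Q^l$. By (\ref{eqn:d}), the subalgebra $\mathcal V^+\oplus\vspan(\mathcal V\bx\mathcal V)\oplus\mathcal V^-$ is constant on $M$. So $M$ lies in one orbit $Q^l$ of its real form.

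The leaves now form a smooth family $L_{a(t)}$ in $Q^l$, and its normal velocity is basic. On each leaf this velocity is therefore a constant multiple of $Z_a$. An open part of $L_a$ spans the hyperplane $a^\perp$, being an open part of a nonsingular quadric of positive dimension. Hence (\ref{eqn:velocity}) gives $\dot a\in\vspan\{a,\bar a\}$, and this plane is constant.

Scaling $a$ so that $a\cdot a>0$ shows that this plane is the complexification of a real Lorentzian plane. After an isometry, it is spanned by the vectors $n_\pm$ of Sect.~4. Write $a=a_+n_++a_-n_-$. The conditions on $a$ become $a_+a_-\neq0$ and $\operatorname{Re}(a_+\bar a_-)=0$. Thus $M$ is locally of type $D$.

An open part of a submanifold of type $D$ determines $Q^l$ and the Lorentzian plane. So each component of the open set where $\cC^\perp$ contains a rank two vector lies in a single such submanifold. That submanifold is closed, and its field $Z_a$ has rank two everywhere. By continuity of the tangent spaces, the component is closed in $M$, and so it equals $M$.
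\end{proof}

\begin{lemma}\label{lem:BC}
Suppose all nonzero vectors in $\cC^\perp$ have rank one, and $\sigma_Z\neq0$ for some $Z\in\cC^\perp$. Then $c<0$ and $M$ is locally of type $B$ or $C$.
\end{lemma}
\begin{proof}
Again $c<0$. For a unit vector $Z$ of rank one, $Z^\perp=V'(Z)\oplus V_0(Z)$ and $\lambda=1$. By (P1) and Lemma~\ref{lem:least}, $T=E\oplus\ker\sigma$ and $\sigma^2$ is the projection onto $E$. Its rank is continuous in the point and in $Z$, and is unchanged by $Z\mapsto-Z$. So $E\neq0$ at every point and for every unit $Z\in\cC^\perp$.

The nonzero vectors of $V_0(Z)$ have rank one. Hence the tripotent $f=\Gamma/|\Gamma|$ of Lemma~\ref{lem:least} is minimal, lies in $T$ and varies smoothly. In suitable unitary frames,
\[
Z=u_1v_1^*,\qquad f=u_2v_2^*,\qquad \sigma X=\{Z,X,f\}\quad(X\in T).
\]
Moreover $E\subset\vspan\{u_1v_2^*,u_2v_1^*\}$, and $E$ contains a vector
\[
Y=\sigma Y=yu_1v_2^*+\bar yu_2v_1^*,\qquad y\neq0.
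\]

We first show that the null line $\C(u_2-v_2)$ is constant on $M$. We have $Tv_1=\C u_2$, while $fv$ and $Yv$ are independent for $v\in\Pi\setminus\C v_1$. Thus $T$ determines the lines $\C v_1$, $\C v_2$ and $\C u_2$. They are independent of $Z$ and parallel along $\cC^\perp$. Since $Zv_2=0$ and $Z^*u_2=0$ for all $Z\in\cC^\perp$, the lines $\C v_2$ and $\C u_2$ are constant along $\cC^\perp$ by (\ref{eqn:taut}).

For $X\in T$, write $Xv_1=x_1u_2$. The equation $\hn_XZ=-\{Z,X,f\}$ gives $\hn_Xv_1\equiv-x_1v_2$ modulo $v_1$, and so
\[
dv_1(X)\equiv x_1(u_2-v_2)\pmod{v_1}.
\]
Hence $[v_1]$ is holomorphic on a leaf. For a holomorphic lift $v$, the function $\log(-(v|v))$ is pluriharmonic, because $u_2-v_2$ is null and orthogonal to $v$. We may therefore assume $(v|v)=-1$. Polarization gives $(v(x)|v(x'))=-1$ for all $x,x'$ in the leaf. The differences $v(x)-v(x_0)$ then span a totally null subspace of $v(x_0)^\perp$, which has index one. This subspace is a line, and by the formula for $dv_1$ it is $\C(u_2-v_2)$.

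Choose a smooth generator $n$ of this line that is constant on each leaf. For basic $Z$, the derivative $dn(Z)$ is also constant on each leaf, and it lies in $\vspan\{u_2,v_2\}$. If it were independent of $n$, this plane would be constant on a leaf. That is impossible, since $dv_2(Y)$ has the component $yu_1$. So $\C n$ is constant on $M$.

Fix $n$ and use the map $\Psi=(\pi,w)$ of Sect.~4. The bundle $\cC$ is vertical for $\pi$ and contains $\ker d\Psi=\C f$. The bundle $\cC^\perp$ is horizontal and is annihilated by $dw$. So locally $S=\pi(M)$ is a totally real submanifold, $\Sigma'=w(M)$ is a submanifold, and $M$ is open in $\Psi^{-1}(S\times\Sigma')$ by a dimension count. After shrinking, $\Psi(M)=S\times\Sigma'$.

Suppose $\dim_\C E=2$. Then $u_2v_1^*\in\cC$, and (\ref{eqn:dPsi}) gives
\[
T\Sigma'=\C v_1\oplus\{X_2:X\in\cC\}.
\]
Thus $\Sigma'$ is complex, and each of its tangent spaces contains every line $[v_1]\in S$. Let $F_1$ be the span of these lines. It is nondegenerate, since it contains a negative vector and $F$ has index one. Then $\Sigma'$ is open in $F_1+\Sigma$ for a complex submanifold $\Sigma$ of $F_2=F_1^\perp$. So $M$ is of type $B$.

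Suppose $\dim_\C E=1$. Then $\ker\sigma=\{X\in T:Xv_1=0\}$, so $T$ determines $E$ and the line $\C u_1=Ev_2$. Hence $\cC^\perp=\mathbb RZ$ and $S$ is a curve. The plane $F_1=\vspan\{v_1,u_1\}\subset F$ depends only on the point of $S$, and it is constant along $\cC^\perp$ by (\ref{eqn:taut}). So $F_1$ is constant and $S\subset\C H^1$. By (\ref{eqn:dPsi}), $T\Sigma'$ is the sum of a complex subspace of $F_2=F_1^\perp$ and the real null plane
\[
dw(E)=\{\zeta yu_1+\bar\zeta yv_1:\zeta\in\C\}\subset F_1,
\]
which is not complex. Hence $\Sigma'$ is locally the product of a complex submanifold $\Sigma\subset F_2$ and a surface in $F_1\cong\mathbb R^{2,2}$ on which the metric vanishes. By the Koszul formula, the derivatives of tangent fields of this surface are orthogonal to it, and are therefore tangent to it. So the surface is open in an affine plane. A change of $n'$ moves this plane to the origin, and $M$ is of type $C$.
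\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The model spaces are mixed foliate by Sect.~4, and the hypotheses of Lemmas~\ref{lem:A}--\ref{lem:BC} cover all cases.
\end{proof}

\begin{corollary}\label{cor:codim}
The least codimension of a proper mixed foliate CR-submanifold in $\hat M^m(c)$ is $2m+1$ for $c>0$ and $m-1$ for $c<0$. For $c<0$ and $m\geq3$, those of codimension $m-1$ are locally the spaces $\pi^{-1}(S)$ with $S$ Lagrangian in $\C H^{m-1}$.
\end{corollary}
\begin{proof}
Type $A$ has dimension at most $p+2(m-p)\leq2m-1$, and this value is attained. Types $C$ and $D$ have codimension at least $2m-1$ and $4m-7$ respectively. Type $B$ has codimension at least $2(m-1)-\dim S\geq m-1$, with equality exactly when $\dim S=p=m-1$.
\end{proof}

\begin{remark}\rm
Corollary~\ref{cor:codim} contains \cite[Theorem 5.1]{lee-loo}. The vanishing of $\sigma$ for $c>0$ is the classical bisectional curvature argument of \cite{bky,chen}. The substance of Theorem~\ref{thm:main} is the case $c<0$.
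\end{remark}

\section{Hopf CR-submanifolds in $\hat M^m(c)$}

We start with a Hopf CR-submanifold $M$ in any irreducible Hermitian symmetric space, and put $\eta=g(\cdot,\xi)$. In this section $\top$ and $\perp$ denote the components in $\cC$ and orthogonal to $\cC$. By Lemma~\ref{lem:basic}, $\cC$ is parallel along $\xi$, and a dot denotes $\hn_\xi$. The vector $\kappa=\dot\xi$ is orthogonal to $\cC$, and $\la\kappa,\xi\ra=i\alpha$.

For $X,W\in\cC$, put $\Phi X=\hn_X\xi\in\cC$ and $\beta(X,W)=(\hn_XW)^\perp$. Then $\beta$ is complex linear in $W$, its skew part takes values in $\mathbb R\xi$, and $\la\beta(X,W),\xi\ra=-\la W,\Phi X\ra$. Hence $i\Phi$ is symmetric, and we can write
\[
\Phi=iP-\sigma,\qquad \beta(X,W)=i\la PW,X\ra\xi+\beta'(X,W).
\]
Here $P$ is Hermitian, $\sigma$ is symmetric and antilinear, and $\beta'$ is symmetric and complex bilinear. Moreover,
\begin{equation}\label{eqn:deta}
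d\eta(\xi,\cdot)=0,\qquad d\eta(X,W)=2g(iPX,W).
\end{equation}
So $M$ is mixed foliate exactly when $P=0$. We define symmetric antilinear operators $\rho$ and $\chi$ on $\cC$ by
\[
\rho X=\{\xi,X,\xi\}^\top,\qquad \la W,\chi X\ra=\la\beta'(X,W),\kappa\ra.
\]

\begin{lemma}\label{lem:hopf}
\begin{enumerate}
\item[(a)] At a point where $\xi\alpha\neq0$, we have $\ker\rho\subset\ker P$.
\item[(b)] Where $P$ has constant rank, $\ker P$ is integrable. Its leaves are complex submanifolds along which $\xi$ is a parallel normal field.
\end{enumerate}
\end{lemma}
\begin{proof}
Take sections $X,W$ of $\cC$ with $\dot X=\dot W=0$, so that $[\xi,X]=-\Phi X$. Put $DX=(D_\xi X)^\top$. The component of $\hat R(\xi,X)\xi$ in $\cC$ gives
\[
\epsilon(D-\rho)=\dot\Phi+\Phi^2+\alpha P+\chi.
\]
We have $\Phi^2=\sigma^2-P^2-i(P\sigma-\sigma P)$. Separating the linear and antilinear parts, and then the symmetric and skew parts, we obtain
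\begin{equation}\label{eqn:riccati}
\dot P=0,\qquad \epsilon D=\sigma^2-P^2+\alpha P,\qquad P\sigma=\sigma P,\qquad \dot\sigma=\epsilon\rho+\chi.
\end{equation}
Next, $(\hat R(\xi,X)W)^\perp=\hn_\xi(\beta(X,W))+\beta(\Phi X,W)$. The parts of this equation that are linear and antilinear in $X$ are
\begin{align*}
\dot\beta'(X,W)+i\beta'(PX,W)-i\la PW,\sigma X\ra\xi&=\epsilon\{X,\xi,W\}^\perp,\\
\beta'(\sigma X,W)-i\la PW,X\ra\kappa-\la PW,PX\ra\xi&=\epsilon\{\xi,X,W\}^\perp.
\end{align*}
The first shows that $\beta'(PX,W)$ is symmetric, so $P\chi=\chi P$. Differentiating $P\sigma=\sigma P$ along $\xi$ then gives $P\rho=\rho P$. In the second, put $W=X$ and take the real inner product with $\kappa$. This gives $\chi\sigma+\sigma\chi=\epsilon\dot D$. The derivative of the second equation in (\ref{eqn:riccati}) therefore reduces to
\begin{equation}\label{eqn:key}
(\xi\alpha)P=-\epsilon(\rho\sigma+\sigma\rho).
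\end{equation}

The space $\ker\rho$ is invariant under $P$. By (\ref{eqn:key}) and the symmetry of $\rho$, we have $(\xi\alpha)g(PX,W)=0$ for $X,W\in\ker\rho$. This proves (a).

By (\ref{eqn:deta}), $\ker P=\ker\eta\cap\ker d\eta$, which is integrable. For $X\in\ker P$ we have $\hn_X\xi=-\sigma X\in\ker P$ by (\ref{eqn:riccati}). This proves (b).
\end{proof}

\begin{theorem}\label{thm:hopf}
Let $M$ be a Hopf CR-submanifold of any codimension in $\hat M^m(c)$, with $\dim M\geq9$. Then
\[
(\xi\alpha)\,d\eta=0.
\]
Near each point where $\xi\alpha\neq0$, $M$ is of type $A$, $B$ or $C$ with $S$ a curve.
\end{theorem}
\begin{proof}
Suppose $\xi\alpha\neq0$ and $P\neq0$ on an open set. We may assume that $\xi$ and $P$ have constant rank there. If $\xi$ has rank one, then $\rho=0$, contrary to Lemma~\ref{lem:hopf}(a). So $\xi$ has rank two.

The map $X\mapsto\xi^*X$ sends $\cC$ into the traceless endomorphisms of $\Pi$, a space of complex dimension three. Since $\dim_\C\cC\geq4$, there is a nonzero $X\in\cC$ with $\xi^*X=0$. Then $\{\xi,X,\xi\}=2\xi X^*\xi=0$. By Lemma~\ref{lem:hopf}, $X$ is tangent to a complex submanifold with the parallel normal field $\xi$. For $c>0$ this contradicts (\ref{eqn:ricci}), as $V_0(\xi)=0$. For $c<0$ it contradicts Lemma~\ref{lem:two}(a), as $\im X\perp\im\xi$.

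Thus $M$ is mixed foliate where $\xi\alpha\neq0$. Theorem~\ref{thm:main} applies, and type $D$ is excluded by its dimension.
\end{proof}

For types $A$, $B$ and $C$ with a unit speed curve $S$, the field $\xi$ is the lift of $S'$, and $\alpha=g(\nabla_{S'}S',JS')$. This can be any smooth function of the arc length, so the exceptions in Theorem~\ref{thm:hopf} do occur. The dimension count in Corollary~\ref{cor:codim}, with $\dim S=1$, now gives the following.

\begin{corollary}
A Hopf CR-submanifold $M$ in $\hat M^m(c)$ satisfies $\xi\alpha=0$ in each of these cases:
\begin{enumerate}
\item[(i)] $c>0$, $\dim M\geq9$ and $\codim M<2m+1$;
\item[(ii)] $c<0$ and $\codim M<2m-3$.
\end{enumerate}
There are examples with $\xi\alpha\neq0$ in codimension $2m+1$ for $c>0$ and in codimension $2m-3$ for $c<0$.
\end{corollary}

\begin{remark}\rm
For real hypersurfaces and $m\geq3$, the identity $\xi\alpha=0$ is \cite[Theorem 5.2(a)]{lee-loo}. We do not know whether $(\xi\alpha)d\eta=0$ also holds in the remaining dimensions $3$, $5$ and $7$.
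\end{remark}

\section{CR-submanifolds in irreducible Hermitian symmetric spaces}

We have no classification in a general $\hat M$, but Lemma~\ref{lem:least} still controls the codimension. The invariant $b$ equals $|p-q|$ for $SU_{p,q}/S(U_pU_q)$, $2$ for $SO^*_{2n}/U_n$ with $n$ odd, $4$ for $E_6^{-14}/Spin_{10}U_1$, and $0$ for the spaces of tube type. Dual spaces have the same $b$.

\begin{theorem}\label{thm:general}
Let $M$ be a proper CR-submanifold in an irreducible Hermitian symmetric space $\hat M$.
\begin{enumerate}
\item[(a)] If $M$ is mixed foliate, then $\codim M\geq b+1$.
\item[(b)] If $M$ is Hopf and $\codim M<2b+1$, then $\xi\alpha=0$.
\end{enumerate}
Both bounds are sharp whenever $\hat M$ is of noncompact type and has rank at least two.
\end{theorem}
\begin{proof}
In case (a), take a leaf $L$ of $\cC$, a basic unit field $Z$, and a point near which $Z$ has constant rank. In case (b), suppose $\xi\alpha\neq0$ somewhere. Take such a point near which $Z=\xi$ and $P$ have constant rank, and let $L$ be the leaf of $\ker P$ through it. By (P2) and Lemma~\ref{lem:hopf}, $\cC\cap V'(Z)\subset TL$.

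In both cases $\cC\cap V'(Z)=TL\cap V'(Z)$. This space has complex codimension at least $b$ in $V'(Z)$. Indeed, it is zero if $L$ is a point or $\epsilon=-1$, and otherwise Lemma~\ref{lem:least} applies. Since $\cC+V'(Z)$ is orthogonal to $\C Z$, the complex codimension $q$ of $\cC$ in $V$ is at least $b+1$. Now $\codim M=2q-\dim\cC^\perp$ and $\dim\cC^\perp\leq q$. This gives $\codim M\geq b+1$ in case (a), and the contradiction $\codim M\geq2b+1$ in case (b).

For sharpness we use the canonical extension of \cite{berndt-tamaru,berndt}. Identify $\hat M$ with the Iwasawa group $AN$. The positive restricted roots are $\omega_i\pm\omega_j$ for $i<j$, $2\omega_j$, and $\omega_j$, the last with multiplicity $2b$. The subalgebra
\[
\mathfrak s=(\mathfrak a\ominus\ker\omega_r)\oplus\mathfrak g_{\omega_r}\oplus\mathfrak g_{2\omega_r}
\]
corresponds to a totally geodesic complex submanifold $\C H^{b+1}$, and its orthogonal complement in $\mathfrak a\oplus\mathfrak n$ is an ideal. The quotient map $\pi:\hat M\to\C H^{b+1}$ is therefore a holomorphic Riemannian submersion. Its horizontal distribution is integrable, being tangent to the left translates of $\C H^{b+1}$. Hence horizontal lifts are parallel normal fields along the fibres, which have positive dimension when $r\geq2$.

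It follows that $\pi^{-1}(S)$ is a proper mixed foliate CR-submanifold for every totally real $S\subset\C H^{b+1}$ of positive dimension. A Lagrangian $S$ gives codimension $b+1$. A curve $S$ with nonconstant $g(\nabla_{S'}S',JS')$ gives a Hopf CR-submanifold of codimension $2b+1$ on which $\xi\alpha$ is not identically zero.
\end{proof}

\begin{remark}\rm
For $\hat M=\C H^n$ we have $b=n-1$, and the inequality $q\geq b+1$ forces $\cC=0$. The proof thus also recovers the theorem of Chen and Wu \cite{chen-wu}.
\end{remark}

\end{document}
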